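\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\epi}{epi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\range}{range}
\def\bR{\mathbb{R}}\def\bS{\mathbb{S}}
\def\cA{\mathcal{A}}\def\cL{\mathcal{L}}\def\cT{\mathcal{T}}\def\cC{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{An Optimal Level Set Method for Least-Squares Constrained Nuclear Norm Minimization without Nondegeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Level set methods reduce least-squares constrained nuclear norm minimization to a sequence of regularized least-squares problems. Ma, Ma and Sun proved that the associated value function has a nonsingular Clarke generalized Jacobian, and deduced fast convergence of the secant method under constraint nondegeneracy. We extend their nonsingularity theorem to arbitrary closed convex sets and prove a converse. We show that nondegeneracy can be replaced by strict complementarity or by the strict Robinson constraint qualification. It cannot simply be dropped, since the order of the secant method can be arbitrarily close to one. Our main result is that appending one measurement to each subproblem gives a globally convergent method that is Q-quadratic on every strictly feasible instance, with explicit constants. It reaches accuracy $\varepsilon$ after $\log_2\log_2(1/\varepsilon)+O(1)$ subproblems. Up to the additive constant, no deterministic method that solves weighted regularized least-squares problems does better. Without weights, $\Omega(\log(1/\varepsilon))$ subproblems are necessary.
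\end{abstract}

\section{Introduction}

Given a linear mapping $\cA:\bR^{m\times n}\to\bR^p$ and a vector $b\in\bR^p$, we study the problem
\begin{equation}\label{CP}\tag{CP($\varrho$)}
\min_{X\in\bR^{m\times n}}\|X\|_*\quad\text{s.t. }\|\cA X-b\|\le\varrho .
\end{equation}
We assume throughout that $\dist(b,\range\cA)<\varrho<\|b\|$. In other words, the problem is strictly feasible and $X=0$ is infeasible. Efficient solvers are available for the regularized counterpart
\begin{equation}\label{LS}\tag{LS($\lambda$)}
\min_{X\in\bR^{m\times n}}\lambda\|X\|_*+\tfrac12\|\cA X-b\|^2 ,
\end{equation}
so it is natural to ask how many problems of this kind must be solved in order to solve \eqref{CP}.

The level set methods of \cite{BF,ABDFR} use subproblems constrained by a norm ball. Li, Sun and Toh \cite{LST} work with \eqref{LS} instead, and apply bisection to
\begin{equation}\label{root}
\varphi(\lambda):=\|\cA X(\lambda)-b\|=\varrho ,
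\end{equation}
where $X(\lambda)$ solves \eqref{LS}. Our standing assumption says precisely that \eqref{root} has a root $\lambda^*$ in $(0,\bar\lambda)$, where $\bar\lambda:=\|\cA^*b\|_2$. For polyhedral regularizers, Li, Sun and Yuan \cite{LSY} showed that the secant method solves \eqref{root} at a 3-step Q-quadratic rate.

The work closest to ours is that of Ma, Ma and Sun \cite{MMS}. The value function $\varphi$ is a projection norm function $\psi(\lambda)=\|\Pi_{\lambda C}(b)\|$. Their main theorem \cite[Theorems 1 and 2]{MMS} bounds $\psi'$ from both sides and gives $\partial\psi(\lambda)\subset\bR_{++}$ for $0<\lambda<\Upsilon(b\mid C)$, provided that $0\in C$ and $0<\Upsilon(b\mid C)<\infty$. It follows that the secant method has 3-step order $1+\gamma$ for some unspecified $\gamma>0$. They obtain $\gamma=1$ under constraint nondegeneracy, and the order $(1+\sqrt5)/2$ if in addition $\partial\varphi(\lambda^*)$ is a singleton \cite[Propositions 4--6]{MMS}. They ask whether milder conditions give strong semismoothness. Some condition is needed for the projection onto a spectrahedron, whose order of semismoothness can be arbitrarily small \cite{CMS}.

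In this paper we remove the regularity assumption from the rate of the level set method and determine the best possible rate. Our contributions are the following.
\begin{enumerate}
\item We prove the nonsingularity theorem for every closed convex set $C$ and every $b$, under a criterion that is also necessary when $0\in C$ (Theorem~\ref{th:ns}). We then characterize the projection norm functions, and show that each one arises in the plane (Theorem~\ref{th:conv}).
\item We show that $\varphi$ is strongly semismooth under the strict Robinson constraint qualification, which is weaker than nondegeneracy. Strict complementarity alone gives the secant method the order $(1+\sqrt5)/2$ (Theorem~\ref{th:ss}). In general its order can be arbitrarily close to one, even when the solution is unique (Theorem~\ref{th:ex}).
\item We append one measurement to \eqref{LS}. The resulting method converges globally and Q-quadratically, without nondegeneracy, complementarity or semismoothness assumptions (Theorem~\ref{th:main}). With $X^*$ a solution of \eqref{CP}, it reaches relative accuracy $\varepsilon\le1/2$ after at most
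\begin{equation}\label{count}
\log_2\log_2\frac1\varepsilon+\log_2\frac{\bar\lambda\,\kappa_*^3}{\lambda^*}+9
\quad\text{subproblems, where}\quad
\kappa_*:=\frac{\varrho\|b\|}{\lambda^*\|X^*\|_*}.
\end{equation}
\item We prove that the first term of \eqref{count} is optimal for deterministic methods, even if arbitrary weights and right-hand sides are allowed in the subproblems. Without weights, no such method has a worst-case bound better than that of bisection, up to a constant factor (Theorem~\ref{th:low}).
\end{enumerate}

The step in item 3 is a variant of the proximal Newton method \cite{LSS}, applied to the dual of \eqref{CP}, whose Hessian is singular. Damped proximal Newton methods converge quadratically in this situation under an error bound \cite{YZS,LW}. Their damping tends to zero, so the weights in the corresponding primal subproblems are unbounded. Our weights stay bounded, and the region of quadratic convergence is recognized by a computable test. Metrics of the form ``identity minus rank one'' were used for a different purpose in \cite{KV}.

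Section 2 collects background material. Section 3 treats the value function and the secant method. The new method is analyzed in Section 4, and the lower bounds are proved in Section 5. Section 6 lists what remains open.

\paragraph{Notations.} We write $\|\cdot\|$ for the Euclidean or Frobenius norm, $\|\cdot\|_2$ for the spectral norm and $\|\cdot\|_*$ for the nuclear norm. For a closed convex set $C$, the projection, normal cone and gauge are $\Pi_C$, $N_C$ and $\Upsilon(\cdot\mid C)$. The polar of a cone $K$ is $K^\circ$. The space of symmetric $r\times r$ matrices is $\bS^r$, and $E_{ij}$ is a matrix unit. The relation $f\asymp g$ means that $f/g$ lies between two positive constants.

\section{Preliminaries}

For a nonempty closed convex set $C\subset\bR^p$ and $\lambda>0$, put
\[
y(\lambda):=\Pi_{\lambda C}(b),\qquad z(\lambda):=y(\lambda)/\lambda,\qquad w(\lambda):=b-y(\lambda)\in N_C(z(\lambda)),
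\]
and let $\psi:=\|y\|$, $d:=\|w\|$ and $\tau:=\ip zw$.

Let $Q:=\{z\mid\|\cA^*z\|_2\le1\}$. Then
\begin{equation}\label{sub}
\cA^*z\in\partial\|X\|_*\iff z\in Q\ \text{ and }\ \ip z{\cA X}=\|X\|_* ,
\end{equation}
and in this case $\cA X\in N_Q(z)$. A matrix $X$ solves \eqref{LS} if and only if \eqref{sub} holds with $z=(b-\cA X)/\lambda$. Hence, for $C=Q$, we have $w(\lambda)=\cA X(\lambda)$, $\tau(\lambda)=\|X(\lambda)\|_*$ and $\psi=\varphi$. The function $\varphi$ increases strictly from $\dist(b,\range\cA)$ to $\|b\|$ on $(0,\bar\lambda]$; see \cite{LSY}. We write $z^*,w^*,\tau^*$ for the values at $\lambda^*$.

The dual of \eqref{CP} is to maximize
\[
G(z):=\ip bz-\varrho\|z\|
\]
over $Q$. Indeed, $\|X\|_*\ge\ip z{\cA X}\ge G(z)$ for feasible $X$ and $z\in Q$, and $G(z^*)=\tau^*$ is the common optimal value. Since $\nabla G(z)=b-(\varrho/\|z\|)z$,
\begin{equation}\label{dualopt}
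0\ne z\in Q,\quad \nabla G(z)\in N_Q(z)\quad\Longrightarrow\quad z=z^*,\quad\lambda^*=\varrho/\|z\| .
\end{equation}

For a locally Lipschitz function, $\partial$ denotes the Clarke generalized Jacobian. It can be computed from the derivatives outside any null set \cite[Theorem 2.5.1]{Clarke}. Let $\varphi'_\pm$ be the lateral derivatives of $\varphi$ at $\lambda^*$. Then $\varphi$ is $\gamma$-order semismooth at $\lambda^*$ if and only if $\varphi'(\lambda^*+t)=\varphi'_\pm+O(|t|^\gamma)$ as $t\to0^\pm$ through points of differentiability \cite[Proposition 1]{MMS}. Strong semismoothness is the case $\gamma=1$. The secant iteration is
\begin{equation}\label{sec}
\lambda^{k+1}=\lambda^k-\frac{\lambda^k-\lambda^{k-1}}{\varphi(\lambda^k)-\varphi(\lambda^{k-1})}\,(\varphi(\lambda^k)-\varrho).
\end{equation}

\begin{proposition}[\cite{PQS,LSY}; see {\cite[Proposition 6]{MMS}}]\label{pr:sec}
Suppose that $\varphi$ is strongly semismooth at $\lambda^*$ and $\varphi'_\pm>0$. From starting points close to $\lambda^*$, the iteration \eqref{sec} converges and $|\lambda^{k+3}-\lambda^*|=O(|\lambda^k-\lambda^*|^2)$. If $\varphi'_+=\varphi'_-$, it converges Q-superlinearly with R-order at least $(1+\sqrt5)/2$.
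\end{proposition}

We also use Puiseux's theorem in the following form \cite{DM}. For small $t\ge0$, a continuous semialgebraic function of $t$ is a convergent power series in $t^{1/N}$ for some integer $N$. Its expansion can therefore be differentiated term by term.

\section{The value function and the secant method}

\subsection{Nonsingularity of $\partial\psi(\lambda)$ for an arbitrary convex set}

The monotonicity of $\psi(\lambda)$ and $\psi(\lambda)/\lambda$ goes back to Chambolle \cite{Chambolle}, and the derivative of $d^2$ appears in \cite[Appendix C]{ALMT}. The observation that we add is that the lower bound of \cite{MMS} is exactly the convexity of $d$.

\begin{theorem}\label{th:ns}
Let $C\subset\bR^p$ be nonempty, closed and convex, let $K$ be the closed cone generated by $C$, and let $b\in\bR^p$ and $\lambda>0$.
\begin{enumerate}[(i)]
\item If $\psi(\lambda)\ne\|\Pi_K(b)\|$, then $\tau(\lambda)\ne0$ and
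\begin{equation}\label{bounds}
\partial\psi(\lambda)\subset\left[\frac{\lambda\,\tau(\lambda)^2}{\psi(\lambda)\,d(\lambda)^2},\ \frac{\psi(\lambda)}{\lambda}\right]\subset\bR_{++}.
\end{equation}
\item If $0\in C$ and $\psi(\lambda)=\|\Pi_K(b)\|$, then $0\in\partial\psi(\lambda)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The monotonicity of $N_C$ gives $\ip{y(\mu)-y(\lambda)}{z(\lambda)-z(\mu)}\ge0$. Since
$\lambda(z(\lambda)-z(\mu))=y(\lambda)-y(\mu)+(1-\lambda/\mu)y(\mu)$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{lip}
\|y(\lambda)-y(\mu)\|\le|1-\lambda/\mu|\,\psi(\mu)\qquad(\lambda,\mu>0).
\end{equation}
Thus $y$ is locally Lipschitz and $\psi(\lambda)/\lambda$ is nonincreasing.

The function $d(\lambda)=\lambda\dist(b/\lambda,C)$ is a section of the perspective of a convex function, so $d$ and $d^2$ are convex. From $\nabla\dist^2(\cdot,C)=2(I-\Pi_C)$ we get $(d^2)'=-2\tau$. Expanding $\|y+w\|^2$ gives
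\begin{equation}\label{id}
\|b\|^2=\psi^2+d^2+2\lambda\tau .
\end{equation}
Differentiating, we find $\psi\psi'=-\lambda\tau'\ge0$ almost everywhere, so $\psi$ is nondecreasing. Where $d>0$ we have $d'=-\tau/d$, and almost everywhere
\begin{equation}\label{key}
\psi\psi'=\lambda\big((d')^2+dd''\big)\ge\lambda\tau^2/d^2 .
\end{equation}

(i) If $\tau(\lambda)=0$, then $w\in N_C(z)$ gives $w\in K^\circ$. Also $y\in K$ and $y\perp w$, so $y=\Pi_K(b)$, which is excluded. Hence $\tau$, $\psi$ and $d$ are nonzero near $\lambda$. There $\psi'$ lies almost everywhere between the two continuous bounds in \eqref{bounds}, and the inclusion follows.

(ii) The sets $\mu C$ increase with $\mu$ and their union is dense in $K$. Hence $\psi(\mu)\uparrow\|\Pi_K(b)\|$ as $\mu\to\infty$, and $\psi$ is constant on $[\lambda,\infty)$.
\end{proof}

If $0\in C$ and $0<\lambda<\Upsilon(b\mid C)<\infty$, then $b\in K$, and $\psi(\lambda)<\|b\|$ by \eqref{id}. So part (i) contains \cite[Theorems 1 and 2]{MMS}.

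\subsection{A characterization of projection norm functions}

In the setting of \cite{MMS}, the two bounds in \eqref{bounds} turn out to be the only restrictions on $\psi$.

\begin{theorem}\label{th:conv}
Let $\beta,\bar\lambda>0$, and let $\psi:(0,\infty)\to(0,\beta]$ be locally Lipschitz, with $\psi(\lambda)=\beta$ exactly when $\lambda\ge\bar\lambda$. Put
\[
D(\lambda):=\Big(\lambda\int_\lambda^\infty\frac{\beta^2-\psi(s)^2}{s^2}\,ds\Big)^{1/2}.
\]
The following statements are equivalent:
\begin{enumerate}[(i)]
\item $\psi(\lambda)=\|\Pi_{\lambda C}(b)\|$ for some closed convex set $C\ni0$ and some $b$ with $\|b\|=\beta$;
\item $\psi(\lambda)/\lambda$ is nonincreasing and $D$ is convex;
\item statement (i) holds with $C\subset\bR^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). By \eqref{id}, $d=0$ on $[\bar\lambda,\infty)$ and $(d^2/\lambda)'=(\psi^2-\beta^2)/\lambda^2$. Thus $D=d$, and (ii) was shown in the previous proof. Clearly (iii) implies (i).

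Assume (ii). We work on $(0,\bar\lambda)$, where $D>0$ and $D'<0$. Put $\tau:=-DD'>0$. Differentiating the definition of $D^2$ gives $\beta^2=\psi^2+D^2+2\lambda\tau$. As in \eqref{key}, it follows that $\lambda(D')^2\le\psi\psi'\le\psi^2/\lambda$ almost everywhere. Hence
\[
(D-\lambda D')^2=D^2+2\lambda\tau+\lambda^2(D')^2\le\beta^2 .
\]
Define $\omega(\lambda)\in[0,\pi/2)$ by $\cos\omega=(D-\lambda D')/\beta$. Since $D$ is convex, $\omega$ is nondecreasing. Let
\[
b:=(\beta,0),\qquad w:=D\,(\cos\omega,-\sin\omega),\qquad z:=(b-w)/\lambda .
\]
From $\ip bw=D^2+\lambda\tau$ we get $\ip zw=\tau$ and $\|z\|=\psi/\lambda$.

The curve $z$ is continuous. It is locally Lipschitz except possibly at the point where $\omega$ becomes positive. Differentiating $\|b-\lambda z\|^2=D^2$ gives $\ip w{z'}=0$, so $\ip b{z'}=\lambda\ip z{z'}\le0$. Therefore $z'=-\rho\,(\sin\omega,\cos\omega)$ almost everywhere, with $\rho\ge0$. (On an interval where $\omega=0$, the vectors $z$ and $w$ are parallel to $b$, and $z'=0$.) Consequently
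\[
\frac{d}{d\mu}\ip{w(\lambda)}{z(\mu)}=-\rho(\mu)D(\lambda)\sin\big(\omega(\mu)-\omega(\lambda)\big),
\]
so $\ip{w(\lambda)}{z(\mu)}$ is largest at $\mu=\lambda$, where it equals $\tau(\lambda)>0$.

Let $C$ be the closed convex hull of $0$ and the curve $z$. Then $w(\lambda)\in N_C(z(\lambda))$, that is, $\Pi_{\lambda C}(b)=\lambda z(\lambda)$ for $\lambda<\bar\lambda$. Letting $\lambda\uparrow\bar\lambda$ gives $b/\bar\lambda\in C$, so $\Pi_{\lambda C}(b)=b$ for $\lambda\ge\bar\lambda$.
\end{proof}

\subsection{The secant method without constraint nondegeneracy}

We return to $C=Q$. Let the $r$ orthonormal columns of $U$ and $V$ be left and right singular vectors of $\cA^*z^*$ for its largest singular value $1$, where $r$ is the multiplicity of that value. Define
\[
\cL:\bS^r\to\bR^p,\quad \cL S:=\cA(USV^T),\qquad \Omega:=\{S\succeq0\mid\cL S=w^*\}.
\]
By the description of $\partial\|\cdot\|_*$ in \cite{Watson}, the solutions of \eqref{CP} are the matrices $USV^T$ with $S\in\Omega$. In particular $\Omega$ is nonempty and compact. We consider strict complementarity and the strict Robinson constraint qualification for the dual problem (cf.\ \cite{BS,CS}):
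\begin{description}
\item[(SC)] $\Omega$ contains a positive definite matrix.
\item[(SRCQ)] $\ker\cL\cap\cT=\{0\}$, where $\cT$ is the tangent cone of $\bS^r_+$ at some $\bar S\in\Omega$.
\end{description}
The normal cone of $\epi\|\cdot\|_2$ at $\lambda^*(1,\cA^*z^*)$ spans $\{(-\operatorname{tr}S,USV^T)\mid S\in\bS^r\}$. Taking orthogonal complements shows that the nondegeneracy condition of \cite[Proposition 5]{MMS} is $\ker\cL=\{0\}$. It therefore implies (SRCQ).

Neither condition implies nondegeneracy. For example, let $\cA$ be the orthogonal projection of $\bR^{3\times3}$ onto $(E_{22}-E_{33})^\perp$ and let $\varrho=\sqrt3$. Then (SRCQ) holds for $b=I+E_{11}$ and (SC) holds for $b=2I$. In both cases $z^*=I$ and $\ker\cL\ne\{0\}$.

\begin{theorem}\label{th:ss}
If (SRCQ) or (SC) holds, then $\varphi$ is strongly semismooth at $\lambda^*$, and the secant method is locally 3-step Q-quadratic. Under (SC), moreover, $\partial\varphi(\lambda^*)$ is a singleton, and the secant method is locally Q-superlinear with R-order at least $(1+\sqrt5)/2$.
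\end{theorem}

\begin{proof}
Consider the semialgebraic function
\begin{equation}\label{J}
J(t):=\min\big\{\tfrac{\lambda^*}2\|h\|^2-\ip{w^*+tb}{h}\ \big|\ z^*+h\in Q\big\}\le0 .
\end{equation}
The minimizer is $h(t)=z(\lambda)-z^*=O(|t|)$, where $\lambda=\lambda^*/(1+t)$, and $J'(t)=-\ip b{h(t)}$. Hence
\[
J(t)-(1+t)J'(t)=\tfrac{\lambda^*}{2}\big(\varphi(\lambda)^2/\lambda^2-\|z^*\|^2\big).
\]
We shall prove that
\begin{equation}\label{cubic}
J(t)=q_\pm t^2+O(|t|^3)\quad\text{as }t\to0^\pm,\qquad\text{with }q_+=q_-\text{ under (SC)}.
\end{equation}
Puiseux's theorem then gives $J''(t)=2q_\pm+O(|t|)$. Differentiating the preceding identity shows that $\varphi$ is strongly semismooth, with $\varphi'_+=\varphi'_-$ under (SC). The rates follow from Theorem~\ref{th:ns} and Proposition~\ref{pr:sec}.

The proof of \eqref{cubic} follows the classical scheme of matching upper and lower estimates \cite[Chapter 4]{BS}, but keeps track of the remainder. We replace $tb$ in \eqref{J} by $te$, where $e=\pm b$, and let $t\downarrow0$.

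A point $z$ lies in $Q$ if and only if $\left(\begin{smallmatrix}I&-\cA^*z\\-(\cA^*z)^T&I\end{smallmatrix}\right)\succeq0$. At $z^*$ the kernel of this matrix has the orthonormal basis $\frac1{\sqrt2}\binom UV$. By a Schur complement, for small $h$ the condition $z^*+h\in Q$ is equivalent to
\[
\Xi(h)=\cL^*h+R(h)+O(\|h\|^3)\preceq0 ,
\]
where $R$ is homogeneous quadratic and $R(h)\succeq0$. Note that $\cL^*z^*=I$. For $S\in\Omega$ and $h=O(t)$, the objective in \eqref{J} equals
\begin{equation}\label{lag}
\tfrac{\lambda^*}2\|h\|^2-t\ip eh+\ip S{R(h)}-\ip S{\Xi(h)}+O(t^3).
\end{equation}
Define
\[
q(h):=\tfrac{\lambda^*}2\|h\|^2-\ip eh+\max_{S\in\Omega}\ip S{R(h)},\qquad
\cC:=\{h\mid\cL^*h\preceq0,\ \ip{w^*}h=0\}.
\]
The function $q$ is finite and strongly convex. Let $\bar h$ be its minimizer over $\cC$.

\emph{Upper estimate.} We claim that there is $h_2$ with
\[
\cL^*h_2+R(\bar h)\preceq0,\qquad-\ip{w^*}{h_2}=\max_{S\in\Omega}\ip S{R(\bar h)} .
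\]
Under (SC), this is dual attainment for a strictly feasible semidefinite program. Under (SRCQ), we have $\Omega=\{\bar S\}$ because $\Omega-\bar S\subset\ker\cL\cap\cT$. The convex cone $\range\cL^*+\cT^\circ$ has polar $\{0\}$ and so equals $\bS^r$. We may then choose $h_2$ with $\cL^*h_2+R(\bar h)\in\cT^\circ=\{Y\preceq0\mid\ip Y{\bar S}=0\}$, which proves the claim.

For a large constant $M$ and small $t$, the point $h=t\bar h+t^2h_2-Mt^3z^*$ satisfies $\Xi(h)\preceq0$. Its objective value in \eqref{J} is $q(\bar h)t^2+O(t^3)$.

\emph{Lower estimate under (SC).} Let $h$ be the minimizer in \eqref{J}. Using \eqref{lag} with $S\succ0$, together with $J\le0$ and $\Xi(h)\preceq0$, we get $\Xi(h)=O(t^2)$. Hence $\cL^*h=O(t^2)$, and $h/t$ lies within $O(t)$ of $\ker\cL^*=\cC$. Now use \eqref{lag} with the $S$ that maximizes $\ip S{R(h)}$. This gives
\[
J\ge t^2q(h/t)-O(t^3)\ge t^2q(\bar h)-O(t^3).
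\]
Since $\cC$ is a subspace, $q(\bar h)$ is the same for $e=b$ and $e=-b$.

\emph{Lower estimate under (SRCQ).} Here $\cC=\{h\mid\cL^*h\in\cT^\circ\}$ and $\range\cL^*-\cT^\circ=\bS^r$. So there is a Lagrange multiplier $Y\in\cT$ with $q(h')+\ip Y{\cL^*h'}\ge q(\bar h)$ for all $h'$. Since $Y$ is positive semidefinite on $\ker\bar S$, a Schur complement shows that $\bar S+tY+Mt^2I\succeq0$ for a large constant $M$ and small $t$. Let $h$ be the minimizer in \eqref{J}. Pairing this matrix with $\Xi(h)\preceq0$ gives $-\ip{\bar S}{\Xi(h)}\ge t\ip Y{\cL^*h}-O(t^3)$. By \eqref{lag},
\[
J\ge t^2\big(q(h/t)+\ip Y{\cL^*h/t}\big)-O(t^3)\ge t^2q(\bar h)-O(t^3).\qedhere
\]
\end{proof}

The next theorem shows that some hypothesis is needed, and that the 3-step order $1+\gamma$ in \cite[Proposition 6]{MMS} is attained. The chain of $2\times2$ blocks in the proof is adapted from \cite{CMS}. The example there concerns the projection, whereas we need the singularity to appear in the scalar function $\varphi$.

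\begin{theorem}\label{th:ex}
Let $N\ge2$ and $\gamma:=1/(2^N-1)$. There is an instance of \eqref{CP} with $m=n=2N$ and a unique solution for which the order of semismoothness of $\varphi$ at $\lambda^*$ is exactly $\gamma$. For all starting points $\lambda^{-1}<\lambda^*<\lambda^0$ close to $\lambda^*$, the secant iterates satisfy
\[
|\lambda^{k+3}-\lambda^*|\asymp|\lambda^k-\lambda^*|^{1+\gamma}\qquad(k\ge2).
\]
Their R-order is therefore $(1+\gamma)^{1/3}$.
\end{theorem}

\begin{proof}
For $x=(x_0,\dots,x_{N+1})$, let
\[
T(x):=\bigoplus_{j=1}^N\begin{pmatrix}x_{N+1}&x_j\\x_j&x_{j-1}\end{pmatrix},\qquad K:=\{x\mid T(x)\succeq0\}.
\]
Put $e:=(1,\dots,1,2)$ and $e_0:=(1,0,\dots,0)$, and note that $T(e)\succ0$. The instance is
\[
\cA^*z:=T(e)^{-1/2}T(z)T(e)^{-1/2},\qquad b:=e+e_0,\qquad\varrho:=\|e\|=\sqrt{N+5}.
\]
Then $\cA$ is onto and $Q=(e-K)\cap(K-e)$.

Let $\lambda=1+t$ and $x(t):=\Pi_K(te-e_0)$. Both $e$ and $e_0$ have nonnegative inner products with all points of $K$. Hence $x(t)=0$ for $t\le0$, and $\|x(t)\|\le\varrho|t|$. For small $t$, the projection $\lambda e-x(t)$ of $b$ onto $\lambda e-K$ also lies in $K-\lambda e$, so it equals $y(\lambda)$. With $H(t):=\frac12\|x(t)\|^2$ we have $H'(t)=\ip e{x(t)}$ and
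\begin{equation}\label{exphi}
\varphi(1+t)^2=(1+t)^2\varrho^2-2(1+t)H'(t)+2H(t).
\end{equation}
In particular $\lambda^*=1$, $\cA^*z^*=I$ and $w^*=e_0$. The solutions are the matrices $T(e)^{1/2}ST(e)^{1/2}$ with $S\succeq0$ and $\ip S{T(x)}=x_0$ for all $x$. The coefficients of $x_{N+1}$ and of $x_1,\dots,x_{N-1}$ force $S=E_{22}$, so the solution is unique.

For $t>0$, the point $x(t)$ attains the maximum in
\[
H(t)-2t^2=\max_{x\in K}\Big\{t\sum_{j=0}^Nx_j-x_0-\frac12\sum_{j=0}^Nx_j^2-\frac12(x_{N+1}-2t)^2\Big\}.
\]
Take $x_{N+1}=2t$ and $x_j=2t\epsilon^{2^{N-j}}$ for $j\le N$, with $\epsilon=(t/2)^\gamma$. This point lies in $K$, and it shows that $H(t)-2t^2\ge t^2\epsilon-2(N+1)t^2\epsilon^2$.

For the reverse estimate, write $x_0(t)=\varrho t\epsilon^{2^N}$ with $0\le\epsilon\le1$. The inequalities $x_j^2\le\varrho t\,x_{j-1}$ give $|x_j(t)|\le\varrho t\epsilon$ for $j\le N$. Hence
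\[
H(t)-2t^2\le\varrho t\epsilon\big((N+1)t-\epsilon^{1/\gamma}\big)\le\varrho(N+1)^{1+\gamma}t^{2+\gamma}.
\]
So $H(t)-2t^2\asymp t^{2+\gamma}$. By \eqref{exphi} and Puiseux's theorem, $\varphi(1+t)-\varrho=t\,s(t)$, where
\[
s(t)=\varrho\quad(t<0),\qquad s(0^+)=\varrho-4/\varrho>0,\qquad-s'(t)\asymp t^{\gamma-1}\quad(t>0).
\]
This proves the claim on semismoothness.

With $t_k:=\lambda^k-1$, the iteration \eqref{sec} reads
\[
t_{k+1}=t_kt_{k-1}\,\frac{s(t_k)-s(t_{k-1})}{\varphi(\lambda^k)-\varphi(\lambda^{k-1})},
\]
and the denominator is $\asymp t_k-t_{k-1}$. There are two cases:
\begin{align*}
t_{k+1}&\asymp\min\{|t_k|,|t_{k-1}|\}&&\text{if }t_kt_{k-1}<0,\\
-t_{k+1}&\asymp\min\{t_k,t_{k-1}\}\,\max\{t_k,t_{k-1}\}^\gamma&&\text{if }t_k,t_{k-1}>0 .
\end{align*}
Thus $t_1>0>t_2$ and $|t_2|\le t_1$. Whenever $t_{k-1}>0>t_k$ and $|t_k|\le t_{k-1}$, we obtain $t_{k+1}\asymp t_{k+2}\asymp|t_k|$ and $-t_{k+3}\asymp|t_k|^{1+\gamma}$. The same situation then recurs at the index $k+3$.
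\end{proof}

\section{A quadratically convergent level set method for \eqref{CP}}

Theorem~\ref{th:ex} leads us to change the subproblem slightly. Call a pair $(z,w)$ \emph{admissible} if $z\in Q$, $w\in N_Q(z)$, $\ip zw>0$ and $G(z)>0$. For such a pair define
\begin{equation}\label{data}
u:=\frac z{\|z\|},\quad g:=b-\varrho u,\quad
\kappa:=\frac{\|b\|}{\ip gu},\quad s:=\frac{\ip gu}{\ip wu},\quad\eta:=\frac{\|g-sw\|}{\varrho}.
\end{equation}
Here $g=\nabla G(z)$, $\ip gz=G(z)$, $\kappa\ge1$ and $g-sw\perp u$. The number $\eta$ is the residual in \eqref{dualopt}. At $(z^*,w^*)$ we have $\eta=0$ and $\kappa=\kappa_*$.

One step of the method computes
\begin{equation}\label{step}
\begin{gathered}
\lambda:=\frac{\varrho}{\|z\|},\qquad a:=\frac{\|g\|}{\ip gu}\,u-\frac g{\|g\|},\\
X_+\in\argmin_X\ \lambda\|X\|_*+\tfrac12\|\cA X-b\|^2+\tfrac12\ip a{\cA X}^2,\\
w_+:=\cA X_+,\qquad z_+:=\big(b-w_+-\ip a{w_+}a\big)/\lambda .
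\end{gathered}
\end{equation}
The subproblem is \eqref{LS} with one more measurement $\ip{\cA^*a}X$, whose observed value is zero. Any solver for \eqref{LS} with a general linear mapping applies to it. With $a=0$, the step would be Chambolle's fixed point update $\lambda\mapsto\lambda\varrho/\varphi(\lambda)$ \cite{Chambolle}.

\begin{algorithm}[h]
\caption{A level set method with one additional measurement}\label{alg}
\begin{algorithmic}[1]
\State Apply bisection to \eqref{root} on $[0,\bar\lambda]$. Stop at the first midpoint $\lambda$ for which $(z(\lambda),w(\lambda))$ is admissible and $\kappa^2\eta\le1/100$.
\State Set $(X^0,z^0,w^0):=(X(\lambda),z(\lambda),w(\lambda))$.
\For{$k=0,1,\dots$}
\State Compute $\kappa_k,s_k,\eta_k,\lambda^k,a^k$ from $(z^k,w^k)$ by \eqref{data} and \eqref{step}. Set $\widehat X^k:=s_kX^k$.
\State Compute $(X^{k+1},z^{k+1},w^{k+1})$ by \eqref{step}.
\EndFor
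\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lm:step}
If $(z,w)$ is admissible and $\kappa\eta\le1/100$, then $(z_+,w_+)$ is admissible and
\[
\|a\|\le\kappa,\qquad\|z_+-z\|\le2\kappa\eta\|z\|,\qquad|\kappa_+^{-1}-\kappa^{-1}|\le3\eta,\qquad\eta_+\le35\kappa^2\eta^2 .
\]
\end{lemma}

\begin{proof}
Put $\beta:=\|b\|$, $\hat g:=g/\|g\|$, $c:=\ip u{\hat g}$ and $v:=u-c\hat g=ca$. Since $\beta^2=\|g\|^2+2\varrho\ip gu+\varrho^2$, we have $\|g\|\le\beta$. Therefore
\[
1/c\le\kappa,\qquad\varrho/\|g\|\le\beta/\|g\|=\kappa c .
\]
Also $v\perp g$ and $\|v\|^2=1-c^2$, so $\|a\|\le\kappa$. The matrix $M:=I-vv^T$ satisfies $M\succeq c^2I$, $M^{-1}=I+aa^T$ and $Mg=g$.

The optimality of $X_+$ means $\cA^*z_+\in\partial\|X_+\|_*$, so $z_+\in Q$ and $w_+\in N_Q(z_+)$. With $h:=(z_+-z)/\|z\|$, the definition of $z_+$ reads $\varrho h=g-M^{-1}w_+$, that is,
\begin{equation}\label{wplus}
w_+=g-\varrho Mh .
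\end{equation}

\emph{The size of the step.} Let $\|h\|_M^2:=\ip h{Mh}$, and let the subscript $\perp$ denote the component orthogonal to $u$. Write $h=h_g\hat g+h'$ with $h'\perp g$. Then $\ip vh=\ip u{h'}$, so $\|h\|_M^2=h_g^2+\|h'_\perp\|^2$. Hence $\|h_\perp\|\le|h_g|+\|h'_\perp\|\le\sqrt2\|h\|_M$. The two normal cone inclusions give $\ip wh\le0\le\ip{w_+}h$. By \eqref{wplus},
\[
\varrho\|h\|_M^2\le\ip gh\le\ip{g-sw}h\le\varrho\eta\|h_\perp\|\le\sqrt2\varrho\eta\|h\|_M .
\]
It follows that
\begin{equation}\label{hb}
\|h_\perp\|\le2\eta,\qquad\|h\|\le2\eta/c\le2\kappa\eta\le0.02,\qquad0\le h_g\le2\kappa\eta^2 .
\end{equation}

\emph{The new direction.} With $\nu:=\|u+h\|$ and $u_+=(u+h)/\nu$,
\[
r:=u_+-u-h_\perp=\frac{1-\nu}{\nu}\,h_\perp-\frac{\|h_\perp\|^2}{\nu(\nu+1+\ip uh)}\,u .
\]
Thus $\|r\|\le2\|h\|\|h_\perp\|\le8\kappa\eta^2$ and $\|u_+-u\|\le3\eta$. Since $\kappa^{-1}=(\ip bu-\varrho)/\beta$, we obtain $|\kappa_+^{-1}-\kappa^{-1}|\le3\eta$. In particular $G(z_+)>0$, and so $\|g_+\|\le\beta$.

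\emph{The new residual.} From $u=v+c\hat g$ we get $Mh=h_\perp+ch_gu+c\ip vh\hat g$. Put $\alpha:=\varrho c\ip vh/\|g\|$, so that $|\alpha|\le2\kappa\eta$ by \eqref{hb}. Substituting $g=g_++\varrho(u_+-u)$ in \eqref{wplus} gives
\[
w_+=(1-\alpha)g_++\varrho E,\qquad E:=r-\alpha(u_+-u)-ch_gu,\qquad\|E\|\le16\kappa\eta^2 .
\]
So the first-order error only rescales $g_+$, and this does not affect $\eta_+$. More precisely,
\[
\ip{w_+}{u_+}\ge\frac\beta\kappa\big((1-2\kappa\eta)(1-3\kappa\eta)-16\kappa^2\eta^2\big)\ge0.94\,\frac\beta\kappa .
\]
Hence the new pair is admissible, and
\[
\eta_+=\frac{\|\ip E{u_+}g_+-\ip{g_+}{u_+}E\|}{\ip{w_+}{u_+}}\le\frac{2\beta\|E\|}{0.94\,\beta/\kappa}\le35\kappa^2\eta^2 .\qedhere
\]
\end{proof}

\begin{theorem}\label{th:main}
For every instance of \eqref{CP}, line 1 of Algorithm~\ref{alg} solves at most $\lceil\log_2(\bar\lambda\kappa_*^3/\lambda^*)\rceil+7$ subproblems. For all $k\ge0$,
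\[
\eta_{k+1}\le40\kappa_*^2\eta_k^2,\qquad\eta_k\le\tfrac1{50}\,2^{-2^k},\qquad|\lambda^k-\lambda^*|\le\tfrac1{10}\,2^{-2^k}\lambda^*,\qquad\|a^k\|\le1.1\,\kappa_* ,
\]
and
\[
\|\widehat X^k\|_*\le\tau^*,\qquad\|\cA\widehat X^k-b\|=\varrho\sqrt{1+\eta_k^2}.
\]
\end{theorem}

\begin{proof}
Let $\beta:=\|b\|$. The $j$th midpoint $\lambda$ satisfies $\epsilon:=|\lambda/\lambda^*-1|\le2^{-j}\bar\lambda/\lambda^*$. So it suffices to show that the test in line 1 is passed when $\epsilon\le1/(128\kappa_*^3)$.

By \eqref{lip}, $\|y(\lambda)-y(\lambda^*)\|\le\epsilon\varrho$. Hence $|\varphi(\lambda)-\varrho|\le\epsilon\varrho$ and $\|u-u^*\|\le2\epsilon$, where $u^*:=z^*/\|z^*\|$. Both $\ip gu=\ip bu-\varrho$ and $\ip wu=\ip bu-\varphi(\lambda)$ are therefore at least
\[
\beta(\kappa_*^{-1}-3\epsilon)\ge\tfrac{125}{128}\,\beta/\kappa_* ,
\]
and the pair is admissible. From $g=w+(\varphi(\lambda)-\varrho)u$ we get $g-sw=(\varrho-\varphi(\lambda))\,b_\perp/\ip wu$. Consequently $\kappa^2\eta\le(128/125)^3\kappa_*^3\epsilon<1/100$.

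Put $\omega_k:=\kappa_k^2\eta_k$. If $\omega_k\le1/100$, then Lemma~\ref{lm:step} applies. It gives $|\kappa_k/\kappa_{k+1}-1|\le3\omega_k$ and $\omega_{k+1}\le35\omega_k^2/0.97^2\le50\omega_k^2$. By induction all pairs are admissible, and
\[
\eta_k\le\omega_k\le\tfrac1{50}\,2^{-2^k},\qquad\sum_{j\ge k}\omega_j\le2\omega_k\le0.02 .
\]
Since $\|z^{j+1}-z^j\|\le2\omega_j\|z^j\|$, the sequence $z^j$ has a limit $z^\infty$ with $\|z^\infty-z^k\|\le5\omega_k\|z^k\|$. In particular $z^\infty\ne0$. The normal vectors $s_kw^k$ converge to $\nabla G(z^\infty)$, so $z^\infty=z^*$ by \eqref{dualopt}.

The bound on $\lambda^k$ follows from $\lambda^k/\lambda^*=\|z^*\|/\|z^k\|$. Also $\kappa_j\to\kappa_*$, so $\kappa_k\le\kappa_*\prod_{j\ge k}(1+3\omega_j)\le e^{0.06}\kappa_*$. With Lemma~\ref{lm:step} this gives the bounds on $\eta_{k+1}$ and $a^k$.

Finally, \eqref{sub} gives $\|\widehat X^k\|_*=s_k\ip{z^k}{w^k}=G(z^k)\le\tau^*$. The residual $b-\cA\widehat X^k=\varrho u^k+(g^k-s_kw^k)$ is a sum of two orthogonal vectors, of norms $\varrho$ and $\varrho\eta_k$.
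\end{proof}

Taking $k=\lceil\log_2\log_2(1/\varepsilon)\rceil$ gives \eqref{count}. The matrix $\widehat X^k$ is then super-optimal and $\varepsilon\varrho$-feasible in the sense of \cite{ABDFR}. For matrix completion, the count is known in advance.

\begin{corollary}
Suppose that $\cA\cA^*=I$ and $\varrho=c\|b\|$, and let $\ell:=\min\{m,n\}$. Then Algorithm~\ref{alg} reaches relative accuracy $\varepsilon\le1/2$ after at most
\[
\log_2\log_2\frac1\varepsilon+\log_2\frac{\ell^2}{c(1-c)^3}+9
\]
subproblems.
\end{corollary}

\begin{proof}
Here $\|z^*\|=\|\cA^*z^*\|\le\sqrt\ell$, $\bar\lambda\le\|b\|$ and $\tau^*\ge G(b/\|b\|)=(1-c)\|b\|$. Hence $\bar\lambda/\lambda^*\le\sqrt\ell/c$ and $\kappa_*=\|b\|\|z^*\|/\tau^*\le\sqrt\ell/(1-c)$.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{th:main} uses only \eqref{sub} and the convexity of $Q$. The theorem therefore holds with any norm in place of $\|\cdot\|_*$, and its dual norm in place of $\|\cdot\|_2$. The projection onto $Q$ need not be semismooth.
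\end{remark}

\section{Lower bounds on the number of subproblems}

Consider a deterministic method that knows $b$, $\varrho$, $\bar\lambda$, $m$ and $n$, and otherwise has access to $\cA$ only through a solver. In each call it chooses $\lambda>0$, $W\succ0$ and $b'\in\bR^p$. It receives some solution $X$ of
\begin{equation}\label{oracle}
\min_X\ \lambda\|X\|_*+\tfrac12\ip{\cA X-b'}{W(\cA X-b')},
\end{equation}
together with $\cA X$. After $k$ calls it outputs an estimate $\hat\lambda$ of $\lambda^*$. We call the method \emph{unweighted} if it always chooses $W=I$. Bisection and the secant method are unweighted. Algorithm~\ref{alg} uses $W=I+aa^T$ and $b'=W^{-1}b$.

\begin{theorem}\label{th:low}
Let $b\in\bR^3$ and $0<\varrho<\|b\|$. There are constants $c_0\in(0,1)$ and $K_0,\bar\lambda>0$, depending only on $b$ and $\varrho$, with the following property. For every $k$ and every deterministic method that makes $k$ calls, there is an instance of \eqref{CP} with
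\[
m=n=k+2,\qquad\|\cA^*b\|_2=\bar\lambda,\qquad\max\{\kappa_*,\bar\lambda/\lambda^*\}\le K_0,
\]
and there are exact answers of the solver, for which
\[
|\hat\lambda-\lambda^*|\ge c_0^{\,2^k}\lambda^* .
\]
If the method is unweighted, they can be chosen so that $|\hat\lambda-\lambda^*|\ge c_0^{\,k+1}\lambda^*$.
\end{theorem}

On this class of instances, Theorems~\ref{th:main} and~\ref{th:low} determine the worst-case number of calls. It is $\log_2\log_2(1/\varepsilon)+O(1)$ with weights and $\Theta(\log(1/\varepsilon))$ without them.

The proof uses a resisting oracle in the sense of \cite{NY}. By \eqref{sub}, a matrix $X$ solves \eqref{oracle} exactly when $\zeta=W(b'-\cA X)/\lambda$ satisfies $\cA^*\zeta\in\partial\|X\|_*$. Then $\zeta$ minimizes
\begin{equation}\label{Psi}
\Psi(z):=\tfrac\lambda2\ip z{W^{-1}z}-\ip{b'}z
\end{equation}
over $Q$, and $\cA X=-\nabla\Psi(\zeta)$. We shall show that the level surfaces of a quadratic cannot imitate those of $G$ too well. Below, all constants depend only on $b$ and $\varrho$.

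Choose a unit vector $z_0$, not parallel to $b$, so close to $b/\|b\|$ that its angle $\theta$ with $g_0:=\nabla G(z_0)$ lies in $(0,\pi/4)$. Put $\sigma:=\sin\theta$ and $c:=\cos\theta$. Choose orthonormal coordinates $z=(x,\xi)\in\bR^2\times\bR$ in which $g_0=(0,-\|g_0\|)$ and $z_0=(\sigma e_1,-c)$. Near $z_0$, the level surfaces of $G$ have the slope $P:=-\nabla_xG/\partial_\xi G$. For $\bar z=(\bar x,\bar\xi)$ near $z_0$, define a paraboloid and a box by
\begin{align*}
f_{\bar z}(x)&:=\bar\xi+\ip{P(\bar z)}{x-\bar x}+\tfrac12\|x-\bar x\|^2,\\
B(\bar z,r)&:=\{(x,\xi)\mid\|x-\bar x\|\le r,\ |\xi-\bar\xi-\ip{P(\bar z)}{x-\bar x}|\le r^2\}.
\end{align*}

\begin{lemma}\label{lm:miss}
There are a neighborhood $\mathcal U$ of $z_0$ and constants $\delta_0,c_1\in(0,1)$ with the following property. Let $\bar z\in\mathcal U$ and $0<\delta\le\delta_0$, and let $\Psi_1,\Psi_2$ be strongly convex quadratic functions. Then there is $z'\in B(\bar z,\delta)$ such that, for $\Psi=\Psi_1$ and for $\Psi=\Psi_2$,
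\[
\Phi(x,\xi):=\nabla_x\Psi(x,\xi)+\partial_\xi\Psi(x,\xi)\,\nabla f_{z'}(x)\ne0\qquad\text{on }B(z',c_1\delta^2).
\]
If both Hessians are multiples of $I$, the same holds on $B(z',c_1\delta)$.
\end{lemma}

\begin{proof}
Use the coordinates $s:=x-\bar x$ and $t:=\xi-\bar\xi-\ip{P(\bar z)}s$. On $B(\bar z,\delta)$, Taylor's formula gives
\[
P-P(\bar z)=-Hs+V(s)+tq+O(\delta^3).
\]
The matrix $H$, the homogeneous quadratic map $V$ and the vector $q$ depend continuously on $\bar z$.

We compute them at $\bar z=z_0$. With $\mu:=\varrho/\|g_0\|$ and $\Delta:=z/\|z\|-z_0$, we have $P=-\mu\Delta_x/(1+\mu\Delta_\xi)$. To first order, $\Delta_x=(c^2s_1+c\sigma t,\ s_2)$ and $\Delta_\xi=c\sigma s_1+\sigma^2t$. On the line $s_2=t=0$ we have $\Delta_x=(c^2s_1-\frac32\sigma c^2s_1^2)e_1+O(|s_1|^3)$. Hence
\[
H=\mu\operatorname{diag}(c^2,1),\qquad q=-\mu c\sigma e_1,\qquad V(e_1)=\big(\tfrac32\mu\sigma c^2+\mu^2\sigma c^3\big)e_1 .
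\]
In particular,
\begin{equation}\label{nonzero}
V(e_1)+\ip q{e_1}He_1=\tfrac32\mu\sigma c^2e_1\ne0 ,
\end{equation}
and $H$ is invertible and is not a multiple of $I$. These properties hold uniformly on a small neighborhood $\mathcal U$.

Write $\Psi=\Psi(\bar z)+\ip{a_1}s+a_2t+\frac12\ip s{A_3s}+t\ip{a_4}s+\frac12a_5t^2$. Then
\begin{equation}\label{Phi}
\Phi=a_1+A_3s+ta_4+\big(a_2+\ip{a_4}s+a_5t\big)\big(\nabla f_{z'}(x)-P(\bar z)\big).
\end{equation}
Put
\[
N:=\|a_1\|+\delta\|A_3-a_2H\|+\delta^2(|a_2|+\|a_4\|)+\delta^3|a_5|>0 .
\]
If $z'\in B(\bar z,\delta)$ has coordinates $(s,t)$, then $\nabla f_{z'}=P$ at that point. So $\Phi(z')=F(s,t)+O(\delta N)$, where
\[
F(s,t):=a_1+(A_3-a_2H)s+t(a_4+a_2q)+\big(a_2V(s)-\ip{a_4}sHs\big)-a_5tHs .
\]
The five terms involve different monomials. By \eqref{nonzero}, the third and fourth vanish together only if $a_2=0$ and $a_4=0$. Therefore the coefficient vector of the polynomial $F(\delta s,\delta^2t)$ has norm at least a constant times $N$.

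Two nonzero polynomial maps of degree at most two are simultaneously nonzero at some point of $\{\|s\|\le1,\ |t|\le1\}$. By compactness of the unit sphere of coefficients, there is a point at which each has norm at least a constant times that of its coefficient vector. For small $\delta_0$ we thus find $z'\in B(\bar z,\delta)$ with $\|\Phi(z')\|\ge c_2N$ for both quadratics, each with its own $N$. Here $c_2>0$ is a constant.

Let $r\le\delta$. On $B(z',r)$, the quantities $s$, $\nabla f_{z'}-P(\bar z)$ and $t$ are $O(\delta)$, $O(\delta)$ and $O(\delta^2)$. They vary by $O(r)$, $O(r)$ and $O(\delta r)$, respectively. By \eqref{Phi}, $\|\Phi-\Phi(z')\|=O(rL)$ there, where
\[
L:=\|A_3\|+|a_2|+\delta\|a_4\|+\delta^2|a_5|=O(N/\delta^2).
\]
This proves the first claim.

If the Hessian of $\Psi$ is a multiple of $I$, then $A_3$ is a multiple of $I+P(\bar z)P(\bar z)^T$. This matrix and $H$ are uniformly linearly independent near $z_0$. Hence $\|A_3\|+|a_2|=O(\|A_3-a_2H\|)$ and $L=O(N/\delta)$, which proves the second claim.
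\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:low}]
For a convex function $f$ on $\bR^2$, let $C(f):=\epi f\cap(-\epi f)$. Put $f_0:=f_{z_0}$. Since $\sigma^2<c$, both $0$ and $-z_0$ are interior points of $\epi f_0$. Choose $r_0<\min\{\delta_0,\sigma\}$ so small that $B_0:=B(z_0,r_0)$ lies in $\mathcal U$ and misses the line $\bR b$, and that $-B_0$ lies in the interior of $\epi f_0$. We also require that, on $B_0$,
\[
G>0,\qquad\partial_\xi G<0,\qquad\ip z{(e_1,P_1(z))}\ge\sigma/2 .
\]
All epigraphs below differ from $\epi f_0$ only within $B_0$. So each set $C(f)$ is symmetric and convex, has $0$ as an interior point, and coincides with $\epi f$ near $B_0$.

\emph{Moving the solution.} We construct smooth convex functions $f_j$ and nested boxes $B_j=B(z_j,r_j)$, with $z_j=(x_j,\xi_j)$, such that $f_j=f_{z_j}$ on a neighborhood of the disc $\|x-x_j\|\le r_j$.

Fix a smooth cutoff function $\chi$ with values in $[0,1]$, supported in the open unit disc and equal to $1$ on the disc of radius $1/2$. Let $\epsilon\in(0,1/4)$ be a small constant. For $z'\in B(z_j,\epsilon r_j)$, put
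\[
f_j^{z'}(x):=f_j(x)+\chi\big((x-x_j)/r_j\big)\big(f_{z'}(x)-f_{z_j}(x)\big).
\]
The difference $f_{z'}-f_{z_j}$ is affine. Its gradient is $O(\epsilon r_j)$, and its values on the disc are $O(\epsilon r_j^2)$. So the Hessian of $f_j^{z'}$ on the disc is $I+O(\epsilon)$. For small $\epsilon$, the function $f_j^{z'}$ is therefore convex, its graph over the disc lies in $B_j$, and $B(z',\epsilon r_j)\subset B_j$. Moreover, $f_j^{z'}=f_{z'}$ for $\|x-x_j\|\le r_j/2$. The sets $C(f_j^{z'})$ and $C(f_j)$ agree outside $B_j\cup(-B_j)$.

\emph{Answering a call.} Let $\Psi$ be the quadratic \eqref{Psi} of call number $i=j+1$. Apply Lemma~\ref{lm:miss} to $\Psi(z)$ and $\Psi(-z)$, with $\bar z=z_j$ and $\delta=\epsilon r_j$. Call the resulting point $z_i$, and put $f_i:=f_j^{z_i}$. Set $r_i:=c_1\delta^2$, or $r_i:=c_1\delta$ if the method is unweighted.

Let $\zeta_i$ minimize $\Psi$ over $C(f_i)$, and put $w_i:=-\nabla\Psi(\zeta_i)\in N_{C(f_i)}(\zeta_i)$. If $\zeta_i$ were in $B_i$, then $w_i$ would be a multiple, possibly zero, of $(\nabla f_{z_i},-1)$. This would give $\Phi(\zeta_i)=0$, contrary to the lemma. By symmetry, $\zeta_i\notin-B_i$ as well. All later sets therefore agree with $C(f_i)$ near $\zeta_i$, and $w_i$ remains a normal vector at $\zeta_i$. The solver returns $X^i:=\ip{\zeta_i}{w_i}E_{ii}$ and $w_i$.

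\emph{Fixing the instance.} After $k$ calls, consider the two points
\[
z^\pm:=z_k\pm\epsilon r_k(e_1,P_1(z_k))\in B(z_k,\epsilon r_k).
\]
They satisfy $\|z^+\|^2-\|z^-\|^2\ge2\sigma\epsilon r_k$. For one of them, say $z'$, the number $\varrho/\|z'\|$ therefore differs from $\hat\lambda$ by at least a constant times $r_k$. Put $C:=C(f_k^{z'})$.

Let $\zeta_{k+1}:=z'$ and $w_{k+1}:=\nabla G(z')$. This vector is a positive multiple of $(P(z'),-1)$, so it lies in $N_C(z')$. Let $\zeta_{k+2}=b/\bar\lambda$ be the boundary point of $C$ on the ray $\bR_+b$. It does not depend on the method, because $\pm B_0$ misses this ray. Let $w_{k+2}$ be a nonzero normal vector there. Define
\[
\cA X:=\sum_{i=1}^{k+2}X_{ii}\,\alpha_i,\qquad\alpha_i:=\frac{w_i}{\ip{\zeta_i}{w_i}}\quad(\alpha_i:=0\text{ if }w_i=0).
\]
Then $Q=\{z\mid|\ip{\alpha_i}z|\le1\text{ for all }i\}$ contains $C$. For every $i$, the matrix $X^i=\ip{\zeta_i}{w_i}E_{ii}$ satisfies $\cA X^i=w_i$ and, by \eqref{sub}, $\cA^*\zeta_i\in\partial\|X^i\|_*$.

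For $i\le k$, this says that the answers of the solver were exact. For $i=k+1$, it gives $z^*=z'$ and $\lambda^*=\varrho/\|z'\|$. For $i=k+2$, it gives $\|\cA^*b\|_2=\bar\lambda$. Since $z^*\in B_0$, the numbers $\lambda^*$, $\bar\lambda/\lambda^*$ and $\kappa_*=\|b\|\|z^*\|/G(z^*)$ are bounded by constants. Finally, $r_k\ge(c_1\epsilon^2r_0)^{2^k}$ in general, and $r_k=(c_1\epsilon)^kr_0$ in the unweighted case.
\end{proof}

\begin{remark}
The instances above have a polyhedral set $Q$. On each of them the secant method is locally 3-step Q-quadratic by \cite{LSY}. Theorem~\ref{th:low} shows that the number of steps before such a rate sets in cannot be bounded in terms of $\kappa_*$ and $\bar\lambda/\lambda^*$. For Algorithm~\ref{alg}, Theorem~\ref{th:main} gives such a bound.
\end{remark}

\section{Conclusion and future work}

We extended the nonsingularity theorem of \cite{MMS} to all closed convex sets and showed that its bounds characterize the projection norm functions. The secant method is fast under strict complementarity or the strict Robinson constraint qualification, but its order can be arbitrarily close to one in general. One additional measurement per subproblem gives quadratic convergence on every strictly feasible instance, and the resulting number of subproblems has the optimal dependence on the accuracy.

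Our analysis assumes that the subproblems are solved exactly, and we report no numerical experiments. An inexact version, combined with the proximal generation method of \cite{MMS}, is a natural next step. We also do not know whether the dependence of \eqref{count} on $\kappa_*$ is optimal.

\begin{thebibliography}{99}
\bibitem{ALMT} Amelunxen, D., Lotz, M., McCoy, M.B., Tropp, J.A.: Living on the edge: phase transitions in convex programs with random data. Inf. Inference 3, 224--294 (2014)
\bibitem{ABDFR} Aravkin, A.Y., Burke, J.V., Drusvyatskiy, D., Friedlander, M.P., Roy, S.: Level-set methods for convex optimization. Math. Program. 174, 359--390 (2019)
\bibitem{BF} van den Berg, E., Friedlander, M.P.: Probing the Pareto frontier for basis pursuit solutions. SIAM J. Sci. Comput. 31, 890--912 (2008)
\bibitem{BS} Bonnans, J.F., Shapiro, A.: Perturbation Analysis of Optimization Problems. Springer, New York (2000)
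\bibitem{Chambolle} Chambolle, A.: An algorithm for total variation minimization and applications. J. Math. Imaging Vis. 20, 89--97 (2004)
\bibitem{CMS} Chen, R., Ma, J., Sun, D.: On the $p$-order semismoothness of the metric projection onto slices of the positive semidefinite cone. arXiv:2509.03977 (2025)
\bibitem{Clarke} Clarke, F.H.: Optimization and Nonsmooth Analysis. SIAM, Philadelphia (1990)
\bibitem{CS} Cui, Y., Sun, D.: A complete characterization on the robust isolated calmness of the nuclear norm regularized convex optimization problems. arXiv:1702.05914 (2017)
\bibitem{DM} van den Dries, L., Miller, C.: Geometric categories and o-minimal structures. Duke Math. J. 84, 497--540 (1996)
\bibitem{KV} Karimi, S., Vavasis, S.: IMRO: a proximal quasi-Newton method for solving $\ell_1$-regularized least squares problems. SIAM J. Optim. 27, 583--615 (2017)
\bibitem{LW} Lee, C.-p., Wright, S.J.: Revisiting superlinear convergence of proximal Newton-like methods to degenerate solutions. arXiv:2602.10470 (2026)
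\bibitem{LSS} Lee, J.D., Sun, Y., Saunders, M.A.: Proximal Newton-type methods for minimizing composite functions. SIAM J. Optim. 24, 1420--1443 (2014)
\bibitem{LSY} Li, Q., Sun, D., Yuan, Y.: An efficient sieving-based secant method for sparse optimization problems with least-squares constraints. SIAM J. Optim. 34, 2038--2066 (2024)
\bibitem{LST} Li, X., Sun, D., Toh, K.-C.: On efficiently solving the subproblems of a level-set method for fused lasso problems. SIAM J. Optim. 28, 1842--1866 (2018)
\bibitem{MMS} Ma, C., Ma, J., Sun, D.: A level set method with secant iterations for the least-squares constrained nuclear norm minimization. arXiv:2603.12812 (2026)
\bibitem{NY} Nemirovsky, A.S., Yudin, D.B.: Problem Complexity and Method Efficiency in Optimization. Wiley, New York (1983)
\bibitem{PQS} Potra, F.A., Qi, L., Sun, D.: Secant methods for semismooth equations. Numer. Math. 80, 305--324 (1998)
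\bibitem{Watson} Watson, G.A.: Characterization of the subdifferential of some matrix norms. Linear Algebra Appl. 170, 33--45 (1992)
\bibitem{YZS} Yue, M.-C., Zhou, Z., So, A.M.-C.: A family of inexact SQA methods for non-smooth convex minimization with provable convergence guarantees based on the Luo--Tseng error bound property. Math. Program. 174, 327--358 (2019)
\end{thebibliography}

\end{document}
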